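\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{unnumberedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Cat}{\mathscr{C}at}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\core}{\mathrm{core}}
\DeclareMathOperator{\Map}{Map}
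\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}

\title{About the functors inverted by $\omega$-completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $(\infty,\infty)$-category is $\omega$-complete if every arrow that has towers of inverses of all finite heights is invertible. Coinductive completion and Postnikov completion are both described by surjectivity conditions, and Ozornova--Rovelli--Walde left open the corresponding description of $\omega$-completion. We prove that there is none. The inverted functors are not the $\infty$-surjections up to any family of relations, and $\omega$-completion is not even the localization at the $\infty$-surjections up to any family of functorial reflexive relations. We describe the inverted functors instead by iterated inversion of arrows, and show that the iteration takes exactly $\omega$ steps in general.
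\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The homotopy theories of $(\infty,d)$-categories have a limit $\Cat^R$ along the core functors and a limit $\Cat^L$ along the localization functors. By \cite{GHe,ORW1}, the second is a reflective subcategory of the first. Ozornova--Rovelli--Walde \cite{ORW1} refine this to a chain of reflective subcategories
\begin{equation}\label{chain}\tag{$\star$}
\Cat^L\subsetneq\Cat^\omega\subsetneq\Cat^{\mathrm{coind}}\subsetneq\Cat^R.
\end{equation}
The middle terms are defined by towers of inverses: an arrow has candidate inverses up to higher arrows, these have candidate inverses in turn, and so on. An arrow with an infinite tower is a \emph{coinductive isomorphism}, and an arrow with a tower of height $n$ is an \emph{$n$-isomorphism}. An \emph{$\omega$-isomorphism} is an arrow which is an $n$-isomorphism for every $n$. The objects of $\Cat^{\mathrm{coind}}$ (resp.~$\Cat^\omega$) are those in which all coinductive isomorphisms (resp.~all $\omega$-isomorphisms) are invertible. The distinction between the two notions goes back to an example of Henry--Loubaton \cite{HL}.

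For two of the three reflections in \eqref{chain}, there is an analogue of the criterion ``fully faithful and essentially surjective''. It is proved in \cite{ORW1} that the reflection onto $\Cat^{\mathrm{coind}}$ inverts exactly the functors that are $\infty$-surjective up to coinductive isomorphisms, and that it is the localization at the $\infty$-surjections, as conjectured by Loubaton \cite{Lou2}. It is also proved there that the reflection onto $\Cat^L$ inverts exactly the functors that are $\infty$-surjective up to $n$-isomorphisms for every $n$. For $\Cat^\omega$, the summary table in \cite[\S1.3]{ORW1} leaves both entries open. Calling a functor an \emph{$\omega$-equivalence} if the reflection $L^\omega\colon\Cat^R\to\Cat^\omega$ inverts it, the questions are the following. Up to what are the $\omega$-equivalences the $\infty$-surjections? At which functors is $L^\omega$ the localization?

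We answer both questions. To allow for any notion of invertibility, we call a \emph{comparison} any reflexive relation between parallel arrows which is defined in all $(\infty,\infty)$-categories and preserved by all functors. The following is Theorem~\ref{Complete}.

\begin{unnumberedtheorem}
Let $\Lambda C$ be obtained from an $(\infty,\infty)$-category $C$ by inverting all its $\omega$-isomorphisms.
\begin{enumerate}[leftmargin=*]
\item The $\omega$-equivalences are not the $\infty$-surjections up to any family of relations, whether or not these are preserved by functors.
\item The functor $L^\omega$ is not the localization at the $\infty$-surjections up to any family of comparisons.
\item A functor $F$ is an $\omega$-equivalence if and only if every problem of lifting an arrow along some $\Lambda^hF$ becomes solvable along a later $\Lambda^{h'}F$. The functor $L^\omega$ is the localization at those functors which are inverted in $\Cat^L$ and are left orthogonal to the conservative functors.
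\item We have $L^\omega C\simeq\colim_{h<\omega}\Lambda^hC$, and there is a countable gaunt $\omega$-category $C$ for which no $\Lambda^hC$ is $\omega$-complete.
\end{enumerate}
\end{unnumberedtheorem}

The main result is (2). It says that a surjectivity condition either admits a functor that $L^\omega$ does not invert, or is too restrictive to force the $\omega$-isomorphisms to be invertible. In particular the expected answer, namely the $\infty$-surjections up to $\omega$-isomorphisms, is wrong; we will see that this class neither contains nor is contained in the class of $\omega$-equivalences.

Part (3) and the formula in (4) are more formal. They amount to factoring the Postnikov completion of $C$ as an iterated localization followed by a conservative functor, a factorization which for $(\infty,1)$-categories is due to Joyal \cite{Joy}. The other statements rest on an explicit strict $\omega$-category whose arrows carry a weight that measures exactly how invertible they are. Weights without cancellation are a known tool for excluding isomorphisms: the counting functions of Guetta \cite{Gue} are used in this way in \cite[\S2.2]{ORW2} to show that polygraphs are gaunt.

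\section{About \texorpdfstring{$(\infty,\infty)$}{(infinity,infinity)}-categories}

\subsection{Background on \texorpdfstring{$(\infty,\infty)$}{(infinity,infinity)}-categories}

From now on, an \emph{$\infty$-category} is an object of $\Cat^R$, and an \emph{$\omega$-category} is a strict $\omega$-category. An $\omega$-category is \emph{gaunt} if its only strictly invertible arrows are identities.

\begin{notn}
For $k\geq0$ we write $\cC[k]$ for the walking $k$-arrow and $\partial\cC[k]$ for its boundary. Objects are $0$-arrows, and any two objects count as parallel. Let $F\colon C\to D$ be a functor.
\begin{itemize}[leftmargin=*]
\item A \emph{lifting problem of dimension $k$} for $F$ consists of a map $\delta\colon\partial\cC[k]\to C$ and a $k$-arrow $g$ of $D$ with boundary $F\delta$. A \emph{solution} is a $k$-arrow $t$ of $C$ with boundary $\delta$ such that $Ft\simeq g$ relative to the boundary.
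\item For $d\leq\infty$, the functor $F$ is \emph{$d$-surjective} if all its lifting problems of dimension at most $d$ have solutions.
\item The functor $F$ is \emph{conservative} if it reflects invertibility of arrows of all positive dimensions.
\item A \emph{$d$-category} is an $\infty$-category whose arrows of dimension greater than $d$ are invertible. We write $L_d$ for the reflection onto $d$-categories. The functor $F$ is an \emph{$L$-equivalence} if $L_dF$ is an equivalence for all $d\in\bN$, that is, if it is inverted in $\Cat^L$.
\item We write $\Ho C$ for the ordinary category of objects and isomorphism classes of $1$-arrows of $C$.
\end{itemize}
\end{notn}

\begin{rmk}\label{Facts}
We use the following known facts.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{FactTheta} $\Cat^R$ is equivalent to the full subcategory of complete Segal objects in presheaves of spaces on $\Theta$ \cite{Lou1}. In particular it is presentable, and $\cC[k]$ and $\partial\cC[k]$ are compact. The set-valued Segal presheaves are the $\omega$-categories \cite{Ber}, and the complete ones among them are the gaunt ones. We thus regard gaunt $\omega$-categories as a full subcategory of $\Cat^R$.
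\item\label{FactUnivalence} For $k\geq1$, the collapse $\cC[k]\to\cC[k-1]$ identifies $\Map(\cC[k-1],C)$ with the union of the components of invertible arrows in $\Map(\cC[k],C)$. This is the completeness condition.
\item\label{FactEnriched} $\Cat^R$ is equivalent to the homotopy theory of $\Cat^R$-enriched categories \cite{Gol}. The map from a non-complete enriched category to its completion is fully faithful and essentially surjective \cite{GHa}. Moreover, $\Cat^R$ is cartesian closed, and a $1$-arrow of $\Fun(C,D)$ is invertible if its components are.
\item\label{FactFactorization} For $d\in\bN$, the $d$-surjective functors form the left class of a factorization system; see \cite{Lou2}, or \cite{GHe}, where they are called $(d-1)$-connected. They are therefore closed under coproducts, pushouts and sequential composites.
\item\label{FactSurjective} The reflection onto $\Cat^{\mathrm{coind}}$ inverts the $\infty$-surjections \cite[Corollary~5.31]{ORW1}. Hence an $\infty$-surjection between objects of $\Cat^\omega$ is an equivalence.
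\end{enumerate}
\end{rmk}

\begin{notn}
Given a set $W$ of arrows of positive dimension in $C$, we write $C\to C[W^{-1}]$ for the pushout of the coproduct of the collapses $\cC[k]\to\cC[k-1]$ indexed by $W$. By Remark~\ref{Facts}\ref{FactUnivalence}, the space $\Map(C[W^{-1}],Z)$ is the union of those components of $\Map(C,Z)$ that consist of functors inverting $W$.
\end{notn}

\begin{defn}[cf.~{\cite[\S1.3]{ORW1}}]\label{DefInvertible}
Every arrow of positive dimension is a \emph{$0$-isomorphism}. A $k$-arrow $f\colon a\to b$ is an \emph{$(n+1)$-isomorphism} if there are $k$-arrows $g,g'\colon b\to a$ and $(k+1)$-arrows
\[
\id_a\to gf\quad\text{and}\quad fg'\to\id_b
\]
which are $n$-isomorphisms. It is an \emph{$\omega$-isomorphism} if it is an $n$-isomorphism for all $n\in\bN$.

An $\infty$-category is \emph{$\omega$-complete} if all its $\omega$-isomorphisms are invertible. A functor $C\to D$ is an \emph{$\omega$-equivalence} if $\Map(D,Z)\to\Map(C,Z)$ is an equivalence for every $\omega$-complete $Z$.
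\end{defn}

We define $n$- and $\omega$-isomorphisms in an $\omega$-category by the same words. In both settings they are preserved by functors, and they include the invertible arrows.

\subsection{A construction of the \texorpdfstring{$\omega$}{omega}-completion}

This subsection leads to Theorem~\ref{Positive}, which describes the $\omega$-equivalences. The first step is to detect $\omega$-isomorphisms in the localizations $L_dC$.

\begin{lem}\label{Detection}
An arrow of $C$ is an $\omega$-isomorphism if and only if it becomes invertible in $L_dC$ for all $d\in\bN$. In particular, $L$-equivalences reflect $\omega$-isomorphisms.
\end{lem}

\begin{proof}
In a $d$-category, a $k$-arrow which is an $n$-isomorphism with $k+n>d$ is invertible. For $n=0$ this holds by definition. For $n>0$ the two witnessing $(k+1)$-arrows are invertible by induction, so the arrow has a left and a right inverse. This proves one implication.

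For the converse, we first note that $C\to L_dC$ is $d$-surjective. Indeed, by compactness of the $\cC[k]$, one obtains $L_dC$ by inverting all arrows of dimension greater than $d$ and repeating this $\omega$ times. For $k>d$ the collapse $\cC[k]\to\cC[k-1]$ is $d$-surjective, since it is bijective on arrows of dimension less than $k-1$ and surjective on $(k-1)$-arrows. So Remark~\ref{Facts}\ref{FactFactorization} applies.

It remains to show the following: if $F$ is $d$-surjective, $f\colon a\to b$ is a $k$-arrow, $k+n\leq d$ and $Ff$ is an $n$-isomorphism, then so is $f$. We argue by induction on $n$, the case $n=0$ being trivial. Lift the two candidate inverses of $Ff$ to arrows $g,g'\colon b\to a$. Then lift the two witnessing arrows to arrows $\id_a\to gf$ and $fg'\to\id_b$. These lifts are $(n-1)$-isomorphisms by induction, as desired.
\end{proof}

\begin{rmk}
The same proof works if one changes the directions of the witnessing arrows in Definition~\ref{DefInvertible}, or requires $g=g'$. So these conventions do not affect the class of $\omega$-isomorphisms.
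\end{rmk}

\begin{notn}
An \emph{$\omega$-localization} is a functor $C\to C[W^{-1}]$, where $W$ consists of $\omega$-isomorphisms. We write $C\to\Lambda C$ for the one in which $W$ contains a representative of every $\omega$-isomorphism. Every functor $F\colon C\to D$ extends uniquely to a functor $\Lambda F\colon\Lambda C\to\Lambda D$. We set
\[
\Lambda^\infty C=\colim\,(C\to\Lambda C\to\Lambda^2C\to\cdots).
\]
\end{notn}

\begin{prop}\label{Formula}
The functor $C\to\Lambda^\infty C$ is an $\omega$-equivalence with $\omega$-complete target. That is, $L^\omega C\simeq\Lambda^\infty C$.
\end{prop}

\begin{proof}
A functor to an $\omega$-complete $\infty$-category inverts all $\omega$-isomorphisms. Hence $\omega$-localizations are $\omega$-equivalences, and so are the functors $\Lambda^hC\to\Lambda^\infty C$. Since $d$-categories are $\omega$-complete, these functors are also $L$-equivalences.

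Let $f$ be an $\omega$-isomorphism of $\Lambda^\infty C$. By compactness, it is the image of an arrow of some $\Lambda^hC$. That arrow is an $\omega$-isomorphism by Lemma~\ref{Detection}, so it becomes invertible in $\Lambda^{h+1}C$. Hence $f$ is invertible.
\end{proof}

\begin{thm}\label{Positive}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item A functor $F$ is an $\omega$-equivalence if and only if, for every $h\in\bN$ and every lifting problem for $\Lambda^hF$, there is $h'\geq h$ such that the induced lifting problem for $\Lambda^{h'}F$ has a solution.
\item The functor $L^\omega\colon\Cat^R\to\Cat^\omega$ is the localization at the class of $L$-equivalences which are left orthogonal to all conservative functors.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{Formula} and Remark~\ref{Facts}\ref{FactSurjective}, a functor $F\colon C\to D$ is an $\omega$-equivalence if and only if $\Lambda^\infty F$ is $\infty$-surjective. This says that, for $h=\infty$ and all $k$, the map
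\[
\Map(\cC[k],\Lambda^hC)\to\Map(\partial\cC[k],\Lambda^hC)\times_{\Map(\partial\cC[k],\Lambda^hD)}\Map(\cC[k],\Lambda^hD)
\]
is surjective on $\pi_0$. By compactness, the map for $h=\infty$ is the colimit of the maps for finite $h$. This proves (1).

For (2), it suffices to show that the given class consists of $\omega$-equivalences and contains the units $C\to\Lambda^\infty C$. Let $F$ be in the class and let $Z$ be $\omega$-complete. The functor $Z\to\prod_dL_dZ$ is conservative by Lemma~\ref{Detection}, and its target is $F$-local. Hence $Z$ is $F$-local. On the other hand, by Remark~\ref{Facts}\ref{FactUnivalence} the conservative functors are those right orthogonal to the collapses $\cC[k]\to\cC[k-1]$. The units are $L$-equivalences built from collapses by coproducts, pushouts and a sequential composite, so they belong to the class.
\end{proof}

\section{About weighted \texorpdfstring{$\omega$}{omega}-categories}

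\subsection{An \texorpdfstring{$\omega$}{omega}-category of weights}

We construct a gaunt $\omega$-category in which the $n$-isomorphisms can be read off directly.

\begin{notn}
For $j\geq0$, the functor $\core_j$ from $\omega$-categories to strict $j$-categories discards the arrows of dimension greater than $j$. It has a right adjoint $\ch_j$, which inserts exactly one $(j+1)$-arrow for each ordered pair of parallel $j$-arrows; see \cite[\S1.2]{AM}. For a commutative monoid $M$ and $j\geq1$, we write $B^jM$ for the strict $j$-category with a single arrow in each dimension less than $j$ and with $M$ as its monoid of $j$-arrows.
\end{notn}

\begin{const}
Let $M=\bN\cup\{\infty\}$, with multiplication $\min$ and unit $\infty$, and let
\[
\cW=\prod_{j\geq1}\ch_j(B^jM).
\]
The $\omega$-category $\cW$ has one object. For $k\geq1$, a $k$-arrow is a table
\[
x=\begin{pmatrix}x_1^-&\cdots&x_k^-\\x_1^+&\cdots&x_k^+\end{pmatrix}
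\]
of elements of $M$ with $x_k^-=x_k^+$. We call this common value the \emph{weight} of $x$. The structure is as follows.
\begin{itemize}[leftmargin=*]
\item The source (resp.~target) of $x$ is obtained by deleting column $k$ and setting both entries of column $k-1$ equal to $x_{k-1}^-$ (resp.~$x_{k-1}^+$).
\item The identity of $x$ is obtained by appending a column with both entries $\infty$.
\item For $0\leq j<k$, the composite $z=y\circ_jx$ agrees with both $x$ and $y$ in the columns $i<j$. If $j\geq1$, it has $z_j^-=x_j^-$ and $z_j^+=y_j^+$, where $x_j^+=y_j^-$ by composability. For $i>j$ it has $z_i^\pm=\min(x_i^\pm,y_i^\pm)$.
\end{itemize}
We call $x$ \emph{admissible} if, for all $1\leq i<k$,
\begin{equation}\label{Admissible}
x_i^-\neq x_i^+\quad\Longrightarrow\quad\max(x_{i+1}^-,x_{i+1}^+)<\min(x_i^-,x_i^+).
\end{equation}
\end{const}

\begin{lem}
The object and the admissible arrows form a sub-$\omega$-category $\cB\subseteq\cW$.
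\end{lem}

\begin{proof}
Closure under sources, targets and identities is immediate. Let $z=y\circ_jx$ with $x$ and $y$ admissible. Condition \eqref{Admissible} for $z$ at a column $i<j$ follows from the same condition for $x$ and $y$, because each entry of column $i+1$ of $z$ is an entry of column $i+1$ of $x$ or of $y$.

Now let $i\geq j$, assume $z_i^-\neq z_i^+$, and put $\mu=\min(z_i^-,z_i^+)$. We claim that in one of $x$ and $y$, column $i$ has two distinct entries, one of which is $\mu$.
\begin{itemize}[leftmargin=*]
\item If $i>j$, then $\mu$ is the least of the four entries $x_i^\pm,y_i^\pm$. A column containing $\mu$ cannot have equal entries, since that would give $z_i^-=z_i^+=\mu$.
\item If $i=j$, assume $\mu=x_j^-$; the case $\mu=y_j^+$ is symmetric. If $x_j^+\neq\mu$ we take $x$. Otherwise $y_j^-=\mu\neq y_j^+$ and we take $y$.
\end{itemize}
Both entries in column $i+1$ of the chosen table are less than $\mu$. Column $i+1$ of $z$ is an entrywise minimum, so the same holds for $z$.
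\end{proof}

\begin{prop}\label{Weights}
An arrow of $\cB$ is an $n$-isomorphism if and only if its weight is at least $n$. It is an identity if and only if its weight is $\infty$. In particular, $\cB$ is gaunt and $\omega$-complete.
\end{prop}

\begin{proof}
The $1$-arrow of weight $\infty$ is the identity. If a $k$-arrow $x$ with $k\geq2$ has weight $\infty$, then \eqref{Admissible} forces $x_{k-1}^-=x_{k-1}^+$, so $x$ is an identity. This proves the second claim.

We prove the first claim by induction on $n$. It is clear for $n=0$ and for identities. Let $f\colon a\to b$ be a $k$-arrow of finite weight $m$.

Assume that $f$ is an $(n+1)$-isomorphism, and let $\alpha\colon\id_a\to gf$ be an $n$-isomorphism. Column $k$ of $\alpha$ has entries $\infty$ and $m'$, where $m'\leq m$ is the weight of $gf$. The weight of $\alpha$ is less than $m'$ by \eqref{Admissible}, and it is at least $n$ by induction. Hence $m\geq n+1$.

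Conversely, assume $m\geq n+1$. Let $g\colon b\to a$ be obtained from $f$ by exchanging the entries of column $k-1$, with $g=f$ if $k=1$. Then $g$ is admissible, and $gf$ and $fg$ are endomorphisms of weight $m$. Since $n<m$, the arrows $\id_a\to gf$ and $fg\to\id_b$ of $\cW$ of weight $n$ are admissible. They are $n$-isomorphisms by induction, so $f$ is an $(n+1)$-isomorphism.

It follows that all $\omega$-isomorphisms of $\cB$ are identities, which gives the last claim.
\end{proof}

\subsection{Weighted \texorpdfstring{$\omega$}{omega}-categories of preordered categories}

We now produce non-invertible $\omega$-isomorphisms by deleting inverses of weight $\infty$, while keeping their approximations of finite weight. We denote a $1$-arrow of $\cB$ by its weight.

\begin{const}
Let $\cA$ be an ordinary category with a preorder $\leq$ on its set of objects. We let
\[
\cG(\cA,\leq)\subseteq\cA\times\cB
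\]
be the sub-$\omega$-category which contains
\begin{itemize}[leftmargin=*]
\item all objects;
\item the $1$-arrows $(\varphi,m)\colon x\to y$ such that $m<\infty$ or $x\leq y$;
\item all higher arrows whose $1$-dimensional source and target are among these.
\end{itemize}
The chosen $1$-arrows are closed under composition, since a composite has weight $\infty$ only if both factors do. Each hom of $\cG(\cA,\leq)$ is a full sub-$\omega$-category of the corresponding hom of $\cA\times\cB$. The construction is functorial for functors which are monotone on objects.

We call $(\cA,\leq)$ \emph{rigid} if every isomorphism $x\to y$ of $\cA$ with $x\leq y\leq x$ is an identity.
\end{const}

\begin{lem}\label{IsosInG}
The $\omega$-isomorphisms of $\cG(\cA,\leq)$ are the identities and those of its $1$-arrows $(\varphi,\infty)$ for which $\varphi$ is invertible in $\cA$. If $(\cA,\leq)$ is rigid, then $\cG(\cA,\leq)$ is gaunt.
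\end{lem}

\begin{proof}
An $\omega$-isomorphism projects to an $\omega$-isomorphism in $\cB$, which is an identity by Proposition~\ref{Weights}. It also projects to an $\omega$-isomorphism in $\cA$, which is an isomorphism in dimension $1$ and an identity in higher dimensions. So it has the stated form.

Conversely, let $(\varphi,\infty)$ be a $1$-arrow of $\cG(\cA,\leq)$ with $\varphi$ invertible, and let $n\in\bN$. Both of its composites with $(\varphi^{-1},n+1)$ have the form $(\id,n+1)$. There are $2$-arrows of weight $n$ in both directions between $(\id,n+1)$ and $(\id,\infty)$. They are $n$-isomorphisms by Proposition~\ref{Weights} and the fullness of the homs. So $(\varphi,\infty)$ is an $(n+1)$-isomorphism.

Finally, an invertible $1$-arrow $(\varphi,\infty)\colon x\to y$ has inverse $(\varphi^{-1},\infty)$, which requires $x\leq y\leq x$. The last claim follows.
\end{proof}

\begin{notn}
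For a poset $P$ we write $\cG(P)=\cG(\ch_0P,\leq)$, where $\ch_0P$ is the groupoid with exactly one arrow between any two elements of $P$. This pair is rigid. Thus $\cG(P)$ is a gaunt $\omega$-category with one $1$-arrow $p\to q$ of each finite weight, and with one of weight $\infty$ if $p\leq q$. Its non-identity $\omega$-isomorphisms correspond to the relations $p<q$.

Given an $\infty$-category $D$ and a functor $b\colon D\to\cB$, we write $y\leq_by'$ if there is a $1$-arrow $y\to y'$ whose image under $b$ has weight $\infty$. This is a preorder on the set of isomorphism classes of objects of $D$. We denote the associated poset by $\Pi(D,b)$.
\end{notn}

\begin{lem}\label{MapsIntoG}
For an $\infty$-category $D$ and a poset $P$, the spaces $\Map(D,\cB)$ and $\Map(D,\cG(P))$ are sets, and naturally in $D$ we have
\[
\Map(D,\cG(P))\cong\coprod_{b\colon D\to\cB}\{\text{monotone maps }\Pi(D,b)\to P\}.
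\]
\end{lem}

\begin{proof}
We work with presheaves on $\Theta$. The presheaves $\cB$ and $\cG(P)$ are set-valued, which gives the first claim. The presheaf $\ch_0P$ is the right Kan extension of the set $P$ from the object $\cC[0]$. So a map of presheaves $D\to\ch_0P\times\cB$ consists of a functor $b\colon D\to\cB$ and a function from the isomorphism classes of objects of $D$ to $P$. Such a map factors through the subpresheaf $\cG(P)$ if and only if it does so on $1$-arrows. This says exactly that the function is monotone for $\leq_b$.
\end{proof}

\subsection{Three functors induced by finite posets}

\begin{notn}
We consider the following posets.
\begin{itemize}[leftmargin=*]
\item The poset $I=\{0,1\}$ is discrete, and $V=I\cup\{\top\}$ is obtained by adding a greatest element.
\item The poset $Q=\{a_0,a_1,o,c_0,c_1\}$ is generated by the relations $a_i<o<c_j$ for $i,j\in\{0,1\}$, and $Q^\circ=Q\setminus\{o\}$.
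\end{itemize}
\end{notn}

\begin{prop}\label{Three}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item The projection $\cG(V)\to\cB$ is an $\omega$-equivalence.
\item The projection $\cG(I)\to\cB$ is not an $\omega$-equivalence.
\item The inclusion $\cG(Q^\circ)\to\cG(Q)$ is not an $\omega$-equivalence.
\end{enumerate}
\end{prop}

The reason for (3) is that the nerve of $Q^\circ$ is a circle, while that of $Q$ is contractible. To detect the circle we need a variant of $\cB$ whose object has an automorphism.

\begin{const}
Let $T=\{0,1,-1\}$ be the multiplicative monoid. Let $\cT$ be the sub-$2$-category of $\core_2(\ch_1(B^1T)\times\cB)$ whose $1$-arrows are
\[
(1,\infty),\qquad(-1,\infty),\qquad(0,m)\ \text{ for }m\in\bN,
\]
and whose $2$-arrows are the identities and all $2$-arrows of finite weight between these $1$-arrows. It is closed under composition, because a composite with a factor of finite weight has finite weight. Let $\cB^\pm\subseteq\ch_1(B^1T)\times\cB$ consist of $\cT$ together with all higher arrows whose $2$-dimensional source and target lie in $\cT$.
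\end{const}

\begin{lem}\label{Signed}
The unique hom of $\cB^\pm$ is gaunt. The completion $Z^\pm$ of $\cB^\pm$, regarded as a $\Cat^R$-enriched category, is $\omega$-complete. The maximal subgroupoid of $\Ho Z^\pm$ is equivalent to $B^1\{\pm1\}$.
\end{lem}

\begin{proof}
By Proposition~\ref{Weights}, every $\omega$-isomorphism of $\cB^\pm$ has weight $\infty$. The $1$-arrows of weight $\infty$ are $(\pm1,\infty)$, and they are invertible. The $2$-arrows of weight $\infty$ are identities by the definition of $\cT$. In dimension at least $3$, an arrow of weight $\infty$ is an identity in both factors. In particular the hom of $\cB^\pm$ is gaunt.

By Remark~\ref{Facts}\ref{FactEnriched}, the completion $Z^\pm$ has one object up to isomorphism, with the same monoid of endomorphisms as in $\cB^\pm$. Its $\omega$-isomorphisms are therefore the ones just listed, and both remaining claims follow.
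\end{proof}

With this target at hand, we turn to the proposition.

\begin{proof}[Proof of Proposition~\ref{Three}]
For (1), let $r\colon\cG(V)\to\cB$ be the projection, and let $s\colon\cB\to\cG(V)$ be the inclusion of the full sub-$\omega$-category on $\top$. Then $rs=\id$. By Lemma~\ref{MapsIntoG} there is a functor
\[
H\colon\cG(V)\times\cC[1]\to\cG(V)
\]
over $\cB$ with $H(p,0)=p$ and $H(p,1)=\top$. It is a natural transformation $\id\to sr$ whose components have weight $\infty$, so they are $\omega$-isomorphisms. Let $Z$ be $\omega$-complete. By Remark~\ref{Facts}\ref{FactEnriched}, precomposition with $H$ maps $\Map(\cG(V),Z)$ to the space of invertible $1$-arrows of $\Fun(\cG(V),Z)$. On this space the source and target maps are homotopic, by Remark~\ref{Facts}\ref{FactUnivalence}. Hence $(sr)^*\simeq\id$ on $\Map(\cG(V),Z)$, and $r^*$ is an equivalence.

For (2), both $\cG(I)$ and $\cB$ are gaunt and $\omega$-complete, by Lemma~\ref{IsosInG} and Proposition~\ref{Weights}. An $\omega$-equivalence between them would be an isomorphism, but they have different numbers of objects.

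For (3), assign to each $1$-arrow of $\cG(Q^\circ)$ an element of $T$ as follows. Arrows of finite weight get $0$, the arrow $a_0\to c_0$ of weight $\infty$ gets $-1$, and all other arrows of weight $\infty$ get $1$. This respects composition, since $Q^\circ$ has no chain of three elements. By adjunction it defines a functor $\cG(Q^\circ)\to\ch_1(B^1T)$. We pair it with the projection to $\cB$. The resulting functor lands in $\cB^\pm$, because the $2$-arrows of weight $\infty$ in $\cG(Q^\circ)$ are identities. We obtain a functor
\[
\psi\colon\cG(Q^\circ)\to Z^\pm.
\]
Suppose the inclusion were an $\omega$-equivalence. By Lemma~\ref{Signed}, the functor $\psi$ would then extend to $\cG(Q)$, and the extension would invert all $1$-arrows of weight $\infty$. Restricting to these arrows, we would obtain a functor $\varepsilon\colon Q\to B^1\{\pm1\}$ whose restriction to $Q^\circ$ is naturally isomorphic to the one defined by the signs above. The product
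\[
\prod_{i,j\in\{0,1\}}\varepsilon(a_i<c_j)
\]
is invariant under natural isomorphism, since every element of $Q^\circ$ occurs in it twice. So it equals $-1$. But $\varepsilon(a_i<c_j)=\varepsilon(o<c_j)\,\varepsilon(a_i<o)$, so it is a product of squares and equals $1$. This is a contradiction.
\end{proof}

\section{About \texorpdfstring{$\omega$}{omega}-equivalences}

\subsection{Surjectivity up to a relation}

\begin{defn}
A \emph{relation on parallel arrows} $\approx$ assigns to every $\infty$-category $D$ and every $k\geq0$ a subset of $\pi_0\Map(\partial\cC[k+1],D)$. We write $f\approx g$ if the pair $(f,g)$ of parallel $k$-arrows lies in this subset. The relation is a \emph{comparison} if $f\approx f$ for all $f$, and if $f\approx g$ implies $Ff\approx Fg$ for all functors $F$.

A functor $F\colon C\to D$ is \emph{$\infty$-surjective up to $\approx$} if, for every lifting problem $(\delta,g)$ for $F$, there is an arrow $t$ of $C$ with boundary $\delta$ such that $Ft\approx g$. It is \emph{$\infty$-surjective up to a family} $(\approx_i)_i$ if it is $\infty$-surjective up to each $\approx_i$.
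\end{defn}

\begin{rmk}
Take any class of arrows which contains the identities and is preserved by functors. One obtains a comparison by asking for an arrow of this class from $f$ to $g$, or from $g$ to $f$, or for a zigzag of such arrows. Thus the $\infty$-surjections, the $\infty$-surjections up to coinductive isomorphisms, and the functors which are $\infty$-surjective up to $n$-isomorphisms for all $n$ are each defined by a family of comparisons. These are the classes that describe $\Cat^{\mathrm{coind}}$ and $\Cat^L$ in \cite{ORW1}.
\end{rmk}

The first question of the introduction has a negative answer with no assumption on the relations.

\begin{thm}\label{NoCriterion}
There is no family of relations on parallel arrows such that the $\omega$-equivalences are exactly the $\infty$-surjections up to this family.
\end{thm}

\begin{proof}
Assume that $\cG(V)\to\cB$ is $\infty$-surjective up to a relation $\approx$. Then so is its restriction to the full sub-$\omega$-category $\cG(I)$. In positive dimensions this follows from fullness. In dimension $0$, the condition says for both functors that the object of $\cB$ is related to itself. By Proposition~\ref{Three}, the first functor is an $\omega$-equivalence and the second is not.
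\end{proof}

\begin{rmk}
The $\omega$-equivalence $\cG(V)\to\cB$ is not $\infty$-surjective up to $\omega$-isomorphisms. Indeed, the $\omega$-isomorphisms of $\cB$ are identities, and $\cG(V)$ has no arrow $0\to1$ of weight $\infty$. In the other direction, $\cG(Q^\circ)\to\cG(Q)$ is fully faithful, and the missing object $o$ has $\omega$-isomorphisms both from and to objects in the image. So this functor is $\infty$-surjective up to $\omega$-isomorphisms without being an $\omega$-equivalence.
\end{rmk}

Theorem~\ref{NoCriterion} leaves the possibility that $L^\omega$ is the localization at a smaller class of surjections, in the way that coinductive completion is the localization at the $\infty$-surjections. Our main result excludes this.

\begin{thm}\label{NoLocalization}
Let $S$ be the class of $\infty$-surjections up to a family of comparisons $(\approx_i)_i$. If $S$ consists of $\omega$-equivalences, then $\cG(P)$ is $S$-local for every poset $P$. Consequently, for no such family is $\Cat^\omega$ the subcategory of $S$-local objects, and for no such family is $L^\omega$ the localization of $\Cat^R$ at $S$.
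\end{thm}

We prepare the proof with two lemmas. In both, we assume that $S$ consists of $\omega$-equivalences. We fix a functor $F\colon C\to D$ in $S$ and a functor $b\colon D\to\cB$, and we consider the induced monotone map
\[
F_*\colon\Pi(C,bF)\to\Pi(D,b).
\]

\begin{lem}\label{Reflects}
The map $F_*$ reflects the order.
\end{lem}

\begin{proof}
Suppose not. Then there are objects $x,x'$ of $C$ and a $1$-arrow $g\colon Fx\to Fx'$ such that $bg$ has weight $\infty$, while $bFt$ has finite weight for every $t\colon x\to x'$. For each $i$ there is $t_i\colon x\to x'$ with $Ft_i\approx_ig$. Applying $b$, we find $n_i\in\bN$ such that
\[
n_i\approx_i\infty\quad\text{as $1$-arrows of $\cB$.}
\]
Now consider the projection $\cG(I)\to\cB$. It is surjective on objects, and it induces full inclusions on homs. So its only lifting problems without a solution ask for a $1$-arrow of weight $\infty$ between two distinct objects. The $1$-arrow of weight $n_i$ solves these up to $\approx_i$. All other problems are solved up to $\approx_i$ by reflexivity. Hence $\cG(I)\to\cB$ lies in $S$, which contradicts Proposition~\ref{Three}(2).
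\end{proof}

\begin{lem}\label{Onto}
The map $F_*$ is surjective.
\end{lem}

\begin{proof}
Suppose that the class $[y]$ of an object $y$ of $D$ is not in the image. Define a map $\Pi(D,b)\to Q$ by
\[
p\mapsto\begin{cases}a_0&\text{if }p<[y],\\ o&\text{if }p=[y],\\ c_0&\text{otherwise.}\end{cases}
\]
It is monotone, because the sets $\{p<[y]\}$ and $\{p\leq[y]\}$ are downward closed. By Lemma~\ref{MapsIntoG}, it defines a functor $\chi\colon D\to\cG(Q)$. We have $\chi y=o$, and $\chi Fx\in Q^\circ$ for every object $x$ of $C$.

For each $i$ there is an object $x_i$ of $C$ with $Fx_i\approx_iy$. Applying $\chi$, we find $q_i\in Q^\circ$ such that
\[
q_i\approx_io\quad\text{as objects of $\cG(Q)$.}
\]
The inclusion $\cG(Q^\circ)\to\cG(Q)$ is fully faithful, so its only lifting problem without a solution is the object $o$. The object $q_i$ solves it up to $\approx_i$. Hence this inclusion lies in $S$, which contradicts Proposition~\ref{Three}(3).
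\end{proof}

The theorem now follows from the universal property of $\cG(P)$.

\begin{proof}[Proof of Theorem~\ref{NoLocalization}]
Assume that $S$ consists of $\omega$-equivalences, and let $F\colon C\to D$ be in $S$. Since $\cB$ is $\omega$-complete, the map $\Map(D,\cB)\to\Map(C,\cB)$ is a bijection. For each $b\colon D\to\cB$, the map $F_*$ is an isomorphism of posets by Lemmas~\ref{Reflects} and~\ref{Onto}. By Lemma~\ref{MapsIntoG}, the map
\[
\Map(D,\cG(P))\to\Map(C,\cG(P))
\]
is therefore a bijection. So $\cG(P)$ is $S$-local.

For the last statement, note that either of the two descriptions would force $S$ to consist of $\omega$-equivalences. Then $E=\cG(\{0<1\})$ is $S$-local, but it is not $\omega$-complete by Lemma~\ref{IsosInG}. This rules out the first description. Moreover, the functor $\Map(-,E)$ inverts $S$. It does not invert the unit $E\to L^\omega E$, for otherwise $E$ would be a retract of $L^\omega E$ and hence $\omega$-complete. So $\Map(-,E)$ does not factor through $L^\omega$, which rules out the second.
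\end{proof}

\subsection{The length of the \texorpdfstring{$\omega$}{omega}-completion}

Finally, we show that the iteration in Proposition~\ref{Formula} cannot be shortened.

\begin{const}
For $h\in\bN$, let $O_h$ be the quotient of the set $\{u_k,v_k\mid k\in\bN\}$ which identifies $u_k$ with $v_k$ for $k<h$. Both $u_k$ and $v_k$ have \emph{level} $k$. Let $\cA_h$ be the category with set of objects $O_h$ in which an arrow $x\to y$ is a natural number that is at least the level of $x$ and at least the level of $y$. Composition is given by $\max$, and the identity of an object is its level. An arrow is invertible if and only if it equals the levels of both its source and its target.

Let $\leq_h$ be the preorder on $O_h$ generated by
\[
u_0\leq v_0,\qquad u_{k+1}\leq v_k,\qquad u_k\leq v_{k+1}\qquad(k\in\bN),
\]
and put $\cG_h=\cG(\cA_h,\leq_h)$. The quotient maps $O_h\to O_{h+1}$ induce functors $\cG_h\to\cG_{h+1}$.
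\end{const}

\begin{lem}\label{Stages}
Each $\cG_h$ is gaunt, and $\cG_h\to\cG_{h+1}$ sends all $\omega$-isomorphisms to identities.
\end{lem}

\begin{proof}
The non-identity isomorphisms of $\cA_h$ go between $u_k$ and $v_k$ for $k\geq h$. For such $k$, no generating relation starts at $v_k$. So $v_k\not\leq_hu_k$, and $(\cA_h,\leq_h)$ is rigid. For $k>h$, the generating relations starting at $u_k$ end at $v_{k-1}$ and $v_{k+1}$, and none starts at either of these. So $u_k\not\leq_hv_k$. By Lemma~\ref{IsosInG}, the only possible non-identity $\omega$-isomorphism of $\cG_h$ is $(h,\infty)\colon u_h\to v_h$, and it is sent to an identity.
\end{proof}

\begin{thm}\label{Length}
For every $h\in\bN$, the objects $u_h$ and $v_h$ are isomorphic in $\Lambda^{h+1}\cG_0$ but not in $\Lambda^h\cG_0$. In particular, no $\Lambda^h\cG_0$ is $\omega$-complete.
\end{thm}

\begin{proof}
By Lemma~\ref{Stages} and induction, the functor $\cG_0\to\cG_h$ factors through $\Lambda^h\cG_0$. The objects $u_h$ and $v_h$ are distinct in the gaunt $\omega$-category $\cG_h$. So they are not isomorphic in $\Lambda^h\cG_0$.

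For the other claim, given $d\in\bN$ and an arrow $\varphi$ of $\cA_0$, let $e_d(\varphi)$ be the class of $(\varphi,d+1)$ in $\Ho L_d\cG_0$. If $(\varphi,\infty)$ belongs to $\cG_0$, there is a $2$-arrow $(\varphi,\infty)\to(\varphi,d+1)$ of weight $d$. It is a $d$-isomorphism, so it becomes invertible in $L_d\cG_0$, as in the proof of Lemma~\ref{Detection}. Hence $(\varphi,\infty)$ also has class $e_d(\varphi)$. In particular $e_d$ preserves identities. It clearly preserves composition, so it is a functor
\[
e_d\colon\cA_0\to\Ho L_d\cG_0.
\]

Recall that $L_d\Lambda^h\cG_0\simeq L_d\cG_0$. We construct by induction an arrow $f_h\colon u_h\to v_h$ of $\Lambda^h\cG_0$ whose class in $\Ho L_d\cG_0$ is $e_d(h\colon u_h\to v_h)$ for all $d$. Since $h\colon u_h\to v_h$ is invertible in $\cA_0$, such an arrow is an $\omega$-isomorphism by Lemma~\ref{Detection}. It therefore becomes invertible in $\Lambda^{h+1}\cG_0$, as required.

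We take $f_0=(0,\infty)$. Given $f_h$, we let $f_{h+1}$ be the composite
\[
u_{h+1}\xrightarrow{(h+1,\infty)}v_h\xrightarrow{\ f_h^{-1}\ }u_h\xrightarrow{(h+1,\infty)}v_{h+1}
\]
in $\Lambda^{h+1}\cG_0$. Its class is $e_d(h+1)\,e_d(h)\,e_d(h+1)=e_d(h+1)$, which completes the induction.
\end{proof}

It follows that the class in Theorem~\ref{Positive}(2) cannot be replaced by the class of single localizations.

\begin{cor}
The functor $L^\omega$ is not the localization of $\Cat^R$ at the $\omega$-localizations.
\end{cor}

\begin{proof}
Let $\Phi_hC$ be the set of isomorphism classes of objects of $\Lambda^hC$. It is a quotient of $\Phi_0C$, by Remark~\ref{Facts}\ref{FactFactorization}. Let $\Phi C$ be the ind-set $(\Phi_hC)_h$. If $C\to D$ is an $\omega$-localization, then $C\to\Lambda C$ factors through it. We get maps
\[
\Phi_hC\to\Phi_hD\to\Phi_{h+1}C\to\Phi_{h+1}D
\]
of quotients of $\Phi_0C$, so $\Phi$ inverts $\omega$-localizations. If $\Phi$ also inverted $\cG_0\to L^\omega\cG_0$, there would be a single $h$ such that any two objects of $\cG_0$ which are isomorphic in $L^\omega\cG_0$ are isomorphic in $\Lambda^h\cG_0$. This contradicts Theorem~\ref{Length}.
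\end{proof}

Theorems~\ref{NoCriterion}, \ref{NoLocalization}, \ref{Positive} and~\ref{Length}, together with Proposition~\ref{Formula}, give the result announced in the introduction.

\begin{thm}\label{Complete}
The following hold for the reflection $L^\omega\colon\Cat^R\to\Cat^\omega$.
\begin{enumerate}[leftmargin=*]
\item The functors it inverts are not the $\infty$-surjections up to any family of relations on parallel arrows.
\item It is not the localization at the $\infty$-surjections up to any family of comparisons.
\item It inverts $F$ if and only if every lifting problem for some $\Lambda^hF$ has a solution for a later $\Lambda^{h'}F$. It is the localization at the $L$-equivalences which are left orthogonal to the conservative functors.
\item It is given by $L^\omega C\simeq\colim_{h<\omega}\Lambda^hC$. For the countable gaunt $\omega$-category $C=\cG_0$, no finite stage of this colimit is $\omega$-complete.
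\end{enumerate}
\end{thm}

\end{document}
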